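\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bU}{\boldsymbol{\Upsilon}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cont}{Cont}

\newtheorem{theorem}{Theorem}[section]
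\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Level graph relations for all Omega-classes]{Level graph relations for all Omega-classes and double ramification cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tree relations of Blot, Lewa\'nski, Rossi and Shadrin involve one special family of $\Omega$-classes, multiplied by $\lambda_g$. We remove both restrictions and prove, for every $\Omega$-class, a tautological relation given by a sum over stable graphs with level structure. In particular, each fixed order $r\geq 1$ of the root gives a formula for every twisted double ramification cycle.
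\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends a system of tautological relations discovered by Blot, Lewa\'nski, Rossi and Shadrin~\cite{BLRS}. Their relations say that, in high degrees, a sum over stable rooted trees decorated by $\lambda$- and $\Omega$-classes either vanishes or equals the $A$-class of~\cite{BGR19,BS22}, which is built from double ramification (DR) cycles. They were conjectured in~\cite{BLRS}, established there in genus $0$ and for at most one regular leg, and proved in general by Blot, Lewa\'nski and Shadrin~\cite{BLS-Omega}. The parallel relations with $\psi$-classes were proved in~\cite{BLS-DRDZ,BSS}, and~\cite{BLS-Obs} puts the two families on the same footing. Our main result, Theorem~\ref{thm:main}, goes beyond~\cite{BLS-Omega} in two respects:
\begin{description}
\item[graphs] The relations of~\cite{BLRS,BLS-Omega} contain the factor $\lambda_g$, so they see only curves of compact type. Ours have no such factor. Trees are then replaced by graphs with cycles, and the new terms cannot be omitted.
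\item[parameters] The classes in~\cite{BLRS,BLS-Omega} come from $r$-th roots of $\cO(\sum a_ip_i)$ with $a_i\geq 0$ and $r=\sum a_i$. We allow $r$-th roots of $\omega_{\log}^{\otimes s}(\sum a_ip_i)$ for all integers $r\geq1$, $s$ and $a_i$ for which such roots exist.
\end{description}

One reason to remove $\lambda_g$ is that the conjectures of~\cite{BLRS} arose as the classical limit of observations on quantum tau functions. The quantum $A$-class of~\cite{BLS-Quantum} involves all Hodge classes, and not only the top one. Theorem~\ref{thm:main} expresses it, as a cycle, through $\Omega$-classes and Hodge classes.

One reason to free the parameters is that this gives new formulas for the DR cycle. The formulas of~\cite{JPPZ,JPPZ2,BHPSS} and their extensions~\cite{FWY,CH} take $r$ large and extract a constant term in $r$. Formulas with a fixed $r$ are known after twisting the line bundle by boundary divisors, either on an open subset of the moduli space~\cite{PRZ} or on a logarithmic blowup~\cite{CH}. Here each fixed $r$ gives a finite graph sum on $\oM_{g,n}$ itself. For $r=1$ and $s=0$ it involves only $\lambda$- and $\psi$-classes, and its only denominators are orders of automorphism groups of graphs. It is a closed counterpart of the recursive algorithm of Faber and Pandharipande~\cite{FP}.

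The proof uses virtual localization on a $\PP^1$-bundle with an orbifold section and a relative section, as in~\cite{JPT,JPPZ,JPPZ2,BLS-Omega}, with descendant insertions that impose tangency as in~\cite{Gat}. Once $r$ is small, infinitely many kinds of unstable vertices appear. The main new step is to show that they reassemble into a triangular change of variables, which turns the localization formula into a factorization of the $\Omega$-classes (Proposition~\ref{prop:factor}). The level structures then come from the Bogoliubov recursion for a Birkhoff factorization, familiar from~\cite{CK}. We pass from target varieties to arbitrary $s$ by an idea of~\cite{BHPSS}.

\subsection{Organization of the paper}
Section~\ref{sec:results} contains the statements. In Section~\ref{sec:background} we recall the $\Omega$-classes and prove two algebraic lemmas. Section~\ref{sec:localization} contains the localization argument and the proofs of the theorems. We take for granted the foundations of relative and orbifold Gromov--Witten theory, including the localization and gluing formulas~\cite{GP,GV,Li,AGV}. The main theorem of~\cite{BLS-Omega} is not used, and we recover it along the way.

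\subsection{Conventions and notation}
The ground field is $\CC$, and Chow groups $\CH$ have rational coefficients. The codimension $i$ part of a class $c$ is $(c)_i$, and $\deg c\leq k$ means that $(c)_i=0$ for all $i>k$. Sums over graphs run over isomorphism classes. Automorphisms of a graph fix its legs and preserve all its decorations. We write $\Lambda_g\coloneqq\sum_{i=0}^g(-1)^i\lambda_i$.

\section{Definitions and theorems}\label{sec:results}

\subsection{Basic notation for graphs}
Fix $g,n\geq 0$ with $2g-2+n>0$, integers $r\geq 1$ and $s$, and a vector $\vec a=(a_1,\dots,a_n)\in\ZZ^n$ such that
\[
\delta\coloneqq \frac{s(2g-2+n)+\sum_{i=1}^n a_i}{r}\in\ZZ .
\]
Thus $\delta$ is the degree of an $r$-th root of the line bundle $\cL\coloneqq\omega_{\log}^{\otimes s}(\sum_i a_ip_i)$ on the universal curve over $\oM_{g,n}$.

Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs. We denote by $V(\Gamma)$ and $E(\Gamma)$ its vertices and edges, by $H(v)$ the half-edges at a vertex $v$ (legs included), and by $b_\Gamma\colon\prod_v\oM_{g(v),|H(v)|}\to\oM_{g,n}$ the gluing map. We call $\Gamma$ \emph{weighted} if each half-edge $h$ carries an integer $a(h)$, subject to the following conditions:
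\begin{itemize}
\item The $i$-th leg has weight $a_i$.
\item The two halves of an edge $e$ have weights $a(e)$ and $-a(e)$, where $a(e)>0$. We call them the positive and the negative half.
\item For every vertex $v$ the number
\[
\delta(v)\coloneqq\frac1r\Big(s\big(2g(v)-2+|H(v)|\big)+\sum_{h\in H(v)}a(h)\Big)
\]
is an integer.
\end{itemize}
Put $\rk(v)\coloneqq g(v)-1-\delta(v)$. Then $\sum_v\delta(v)=\delta$ and $|E(\Gamma)|+\sum_v\rk(v)=g-1-\delta$. Each vertex is decorated by the class
\begin{equation}\label{eq:vertex}
\Omega(v)\coloneqq r^{1-g(v)}\,\Omega^{[r]}_{g(v),|H(v)|}\big(r,s;(-a(h))_{h\in H(v)}\big)\in R^*(\oM_{g(v),|H(v)|}).
\end{equation}
The notation for $\Omega$-classes is that of~\cite{BLRS} and is recalled in Section~\ref{sec:def}.

\subsection{Level structures}
A \emph{level function} on a weighted graph $\Gamma$ is a surjection $\ell\colon V(\Gamma)\to\{0,\dots,\max\ell\}$ such that the positive half of every edge lies on a strictly lower level than its negative half. A \emph{degree label} is a function $p\colon V(\Gamma)\to\ZZ_{\geq0}$. We call the triple $(\Gamma,p,\ell)$ \emph{admissible} if for every $0\leq i<\max\ell$
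\begin{equation}\label{eq:admissible}
\sum_{\ell(v)\leq i}p(v)\leq\sum_{\ell(v)\leq i}\rk(v)
\qquad\text{and}\qquad
\sum_{\ell(v)>i}\delta(v)\geq 0 .
\end{equation}

\begin{definition}
We set
\begin{equation}\label{eq:lvl}
{}^{lvl}\Omega^{r,s}_g(\vec a)\coloneqq
\sum_{\substack{(\Gamma,p,\ell)\\ \text{admissible}}}
\frac{(-1)^{\max\ell}}{|\Aut(\Gamma,p,\ell)|}
\Big(\prod_{e\in E(\Gamma)}a(e)\Big)\,(b_\Gamma)_*\bigotimes_{v\in V(\Gamma)}\big(\Omega(v)\big)_{p(v)} .
\end{equation}
\end{definition}

The second inequality in~\eqref{eq:admissible} bounds the weights of the edges. So the sum has finitely many nonzero terms and defines a class in $R^*(\oM_{g,n})$.

\subsection{The $A$-class and the main theorem}
Let $\cN$ be a line bundle of fiberwise degree $0$ on the universal curve. The double ramification locus of $\cN$ carries a tautological line bundle, equal to $(\pi_*\cN)^\vee$ over smooth curves, with first Chern class $\eta$. This gives classes $\DR(\cN)\cdot\eta^j$ of codimension $g+j$, see~\cite{CH}. All we need to know about them is Equation~\eqref{eq:CH} below.

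For $\delta\geq0$ let $\pi_\delta\colon\oM_{g,n+\delta}\to\oM_{g,n}$ be the forgetful map, and let $c$ be the induced map of universal curves. Define
\begin{equation}\label{eq:A}
A^{r,s}_g(\vec a)\coloneqq\frac{1}{r^\delta\,\delta!}\,(\pi_\delta)_*\sum_{j\geq0}
\DR\big((c^*\cL)(-rp_{n+1}-\dots-rp_{n+\delta})\big)\cdot\eta^j .
\end{equation}
For $\delta<0$ put $A^{r,s}_g(\vec a)\coloneqq0$.

\begin{theorem}\label{thm:main}
For all $g$, $n$, $r$, $s$, $\vec a$ as above,
\[
\deg\Big({}^{lvl}\Omega^{r,s}_g(\vec a)-A^{r,s}_g(\vec a)\Big)\leq g-1-\delta .
\]
If $s=0$, and either $\delta=0$, or $\delta>0$ and all $a_i\leq r$, then moreover
\begin{equation}\label{eq:A-rubber}
A^{r,0}_g(\vec a)=\frac1{r^\delta\,\delta!}\,(\pi_\delta)_*\pr_*
\frac{\big[\oM^\sim_g(\vec a,-r,\dots,-r)\big]^\vir}{1-\tilde\psi_\infty}.
\end{equation}
\end{theorem}

Here $\oM^\sim_g$ is the space of rubber maps to $\PP^1$ with the positive parts over $\infty$, the map $\pr$ remembers the source curve, and $\tilde\psi_\infty$ is the cotangent class of the target at $\infty$. For positive $a_i$ and $r=\sum a_i$, the class~\eqref{eq:A-rubber} is the quantum $A$-class of~\cite{BLS-Quantum} without its Hodge factor.

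The class $A^{r,s}_g(\vec a)$ lives in degrees at least $g-\delta$, so the theorem determines it completely. The case $\delta=0$ gives the following.

\begin{corollary}\label{cor:DR}
Suppose that $\cL=\omega_{\log}^{\otimes s}(\sum a_ip_i)$ has degree $0$. For every $r\geq1$ and $j\geq0$,
\[
\DR(\cL)\cdot\eta^j=\big({}^{lvl}\Omega^{r,s}_g(\vec a)\big)_{g+j}.
\]
In particular, $\DR_g(a_1,\dots,a_n)$ is the degree $g$ part of the sum~\eqref{eq:lvl} for $r=1$ and $s=0$, in which
\begin{equation}\label{eq:r1}
\Omega(v)=\Lambda_{g(v)}\prod_{\substack{h\in H(v)\\ a(h)>0}}\ \prod_{k=1}^{a(h)}\frac1{1-k\psi_h}\ \prod_{\substack{h\in H(v)\\ a(h)<0}}\ \prod_{k=1}^{-a(h)-1}(1+k\psi_h).
\end{equation}
\end{corollary}

Equation~\eqref{eq:r1} follows from the shift property~\eqref{eq:shift}.

\begin{example}
Take $g=2$, $\vec a=(2,-2)$, $r=1$, $s=0$. The integrals of the degree $2$ part of~\eqref{eq:lvl} against $\psi$-classes, multiplied by $5760$, are
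\[
\begin{array}{l|rrrr}
&\psi_1^3&\psi_1^2\psi_2&\psi_1\psi_2^2&\psi_2^3\\ \hline
\text{graph with one vertex}&15&55&125&135\\
\text{all other graphs}&0&-10&-80&-120\\ \hline
\text{total}&15&45&45&15
\end{array}
\]
The total is symmetric, as it must be for $\DR_2(2,-2)$, and $15/5760=1/384$ is the value given by~\cite{BSSZ}.
\end{example}

\subsection{Vanishing without level structures}
For large $r$ and $\delta<0$ there is a version without levels, in the style of the first conjecture of~\cite{BLRS}. Call a vertex of a weighted graph a \emph{root} if no edge has its negative half there. Let $V_{nr}(\Gamma)$ be the set of the other vertices. Put
\begin{equation}\label{eq:nolvl}
\Omega^{r}_g(\vec a)\coloneqq\sum_\Gamma\frac{(-1)^{|V_{nr}(\Gamma)|}}{|\Aut\Gamma|}\Big(\prod_{e\in E(\Gamma)}a(e)\Big)\,(b_\Gamma)_*\bigotimes_{v\in V(\Gamma)}\Omega(v).
\end{equation}
Here $s=0$, and $\Gamma$ runs over the weighted graphs that admit a level function, have $\delta(v)<0$ at the roots, and have $\delta(v)=0$ at all other vertices.

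\begin{theorem}\label{thm:nolvl}
If $s=0$, $\delta<0$ and $r\geq\sum_{a_i>0}a_i$, then $\deg\Omega^r_g(\vec a)\leq g-1-\delta$.
\end{theorem}

\subsection{Comparison with the tree expressions}\label{sec:trees}
The setting of~\cite{BLRS} corresponds to $\oM_{g,n+m}$ with
\begin{equation}\label{eq:BLRS-data}
s=0,\qquad r=a\coloneqq\sum_{i=1}^na_i,\qquad \vec a=(a_1,\dots,a_n,\underbrace{-a,\dots,-a}_m),\qquad \delta=1-m,
\end{equation}
where $n\geq1$ and all $a_i>0$. The last $m$ legs are called frozen. A \emph{stable rooted tree} is a stable tree with a distinguished vertex that carries all frozen legs. We weight it as follows: $a(e)$ is the sum of the $a_i$ over the legs separated from the root by $e$, and the positive half of $e$ is the one closer to the root. Trees with some $a(e)=0$ contribute nothing and are discarded. Let $a(v)$ be the sum of the positive weights at $v$.

\begin{remark}\label{rem:graphs}
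For the data~\eqref{eq:BLRS-data}, the trees that occur in~\eqref{eq:lvl} are stable rooted trees. Indeed, let $Z$ be a nonempty proper set of vertices such that all edges leaving $Z$ have their negative half in $Z$. Then $r\sum_{v\in Z}\delta(v)<a$, so this sum is at most $0$. Apply this to $\{\ell>i\}$, and to $\{\ell>i\}\cup\{v\}$ with $\ell(v)=i\geq1$. Together with~\eqref{eq:admissible}, it shows that $\delta(v)=0$ on all positive levels. These levels carry no frozen leg, since otherwise their total $\delta$ would be negative. Finally, the positive weights on level $0$ add up to $a$, and at each vertex of that level they add up to a positive multiple of $a$. So level $0$ has a single vertex.
\end{remark}

In~\cite{BLRS} the order of the root depends on the vertex. Accordingly, let ${}^{lvl}\widetilde\Omega^m_{g,n}$ and (for $m\geq2$) $\widetilde\Omega^m_{g,n}$ be the sums~\eqref{eq:lvl} and~\eqref{eq:nolvl} restricted to stable rooted trees, with $r$ replaced by $a(v)$ in~\eqref{eq:vertex}. Let $\widetilde A^m_{g,n}\coloneqq A^{a,0}_g(\vec a)$.

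The products of these three classes with $\lambda_g$ are the classes ${}^{lvl}\Omega^m_{g,n}$, $\Omega^m_{g,n}$ and $A^m_{g,n}$ of~\cite{BLRS}, where $A^m_{g,n}=0$ for $m\geq2$. For the first two, note that the primary fields $0$ and $r$ give the same $\Omega$-class, and that $\lambda_{g(v)}$ shifts $p(v)$ by $g(v)$. For the third, use~\eqref{eq:A-rubber} and the description of $A^1_{g,n}$ by rubber maps in~\cite[Section~2]{BLS-DRDZ}.

Let $\mathcal M^{tl}_{g,n+m}\subset\oM_{g,n+m}$ be the open locus of \emph{tree-like} curves, whose dual graphs have no cycles other than loops at a single vertex.

\begin{theorem}\label{thm:trees}
After restriction to $\mathcal M^{tl}_{g,n+m}$ we have
\[
\deg\big({}^{lvl}\widetilde\Omega^m_{g,n}-\widetilde A^m_{g,n}\big)\leq g-2+m\quad(m\geq0),
\qquad
\deg\widetilde\Omega^m_{g,n}\leq g-2+m\quad(m\geq2).
\]
\end{theorem}

The class $\lambda_g$ vanishes on the complement of $\mathcal M^{tl}_{g,n+m}$. Multiplying by it, we recover all four conjectures of~\cite{BLRS} for $n\geq1$, with their bound $2g-2+m$. The case $n=0$ was settled there.

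Finally, the degree bounds cannot be lowered, and the graphs with cycles are needed.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}[(i)]
\item For every $g\geq0$ and $\delta\leq g-1$, the bound in Theorem~\ref{thm:main} is attained for $r=1$, $s=0$ and a suitable $\vec a$. The bound $2g-2+m$ for ${}^{lvl}\Omega^m_{g,1}-A^m_{g,1}$ is attained for all $g,m\geq1$.
\item The first assertion of Theorem~\ref{thm:trees} is false on the whole of $\oM_{2,2}$ for $n=m=1$ and $a_1=2$.
\end{enumerate}
\end{proposition}

\section{Background on $\Omega$-classes and graph sums}\label{sec:background}

\subsection{Definition and known results}\label{sec:def}
Let $\pi$ be a family of prestable curves of genus $g$, with a line bundle $\cN$ of degree divisible by $r$. Let $\epsilon$ be the projection to the base from the stack of $r$-th roots $\cN^{1/r}$ on the associated twisted curves. It has degree $r^{2g-1}$. The classes $\epsilon_*c_k(-R\pi_*\cN^{1/r})$ are operational Chow classes on the base, and they commute with base change~\cite{Chi,JPPZ2,CH}. On $\oM_{g,n}$ one sets
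\[
\Omega^{[x]}_{g,n}(r,s;-a_1,\dots,-a_n)\coloneqq\sum_{k\geq0}x^k\,\epsilon_*c_k\big(-R\pi_*\cL^{1/r}\big).
\]
These classes are tautological by Chiodo's formula~\cite{Chi}.

We quote two facts, for any family and any $\cN$ of degree $0$. First,
\begin{equation}\label{eq:poly}
\rho^{2k-2g+1}\,\epsilon_*c_k\big(-R\pi_*\cN^{1/\rho}\big)\quad\text{is a polynomial in $\rho$ for large $\rho$},
\end{equation}
see~\cite{JPPZ,JPPZ2,CH}. Second, Chiodo and Holmes~\cite{CH} prove that
\begin{equation}\label{eq:CH}
\DR(\cN)\cdot\eta^j=\Big[\rho^{j+1}\epsilon_*c_{g+j}\big(-R\pi_*\cN^{1/\rho}\big)\Big]_{\rho^0},
\end{equation}
where the bracket denotes the constant term of a Laurent polynomial in $\rho$.

\subsection{$\Omega$-classes with a target}
Fix $r\geq1$, a smooth projective variety $X$ with a polarization, and a line bundle $S$ on $X$. We will need only a point and a product of two projective spaces.

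A \emph{vertex type} $v=(g,\beta,(a_h)_{h\in H})$ consists of a genus, an effective curve class (possibly zero), and a finite set $H$ of legs with integer weights, such that
\[
\delta(v)\coloneqq\frac1r\Big(\int_\beta c_1(S)+\sum_{h\in H}a_h\Big)\in\ZZ .
\]
We put $\rk(v)\coloneqq g-1-\delta(v)$. We call $v$ \emph{balanced} if $\delta(v)=0$, and \emph{stable} if $\beta\neq0$ or $2g-2+|H|>0$.

For stable $v$ let $\oM_v\coloneqq\oM_{g,H}(X,\beta)$, with universal map $f$, and let $\cL_v\coloneqq f^*S(\sum_ha_hp_h)$. With a formal variable $u$, define
\[
\bO(v)\coloneqq\sum_{k\geq0}u^{\rk(v)-k}\,r^{1-g+k}\,\epsilon_*c_k\big(-R\pi_*\cL_v^{1/r}\big)\cap[\oM_v]^\vir\in\CH_*(\oM_v)[u,u^{-1}].
\]
Equivalently, $r^{\delta(v)}\bO(v)$ is the push-forward of the equivariant Euler class of $-R\pi_*\cL_v^{1/r}$, where the root has weight $u/r$.

Write $w\coloneqq u+c_1(S)$ and $w_h\coloneqq\ev_h^*w$. Inverses of such classes are always expanded in $u^{-1}$. The fiber of $\cL_v^{1/r}$ at $p_h$ has equivariant first Chern class $(w_h-a_h\psi_h)/r$. So the exact sequence of restriction to $p_h$ gives the shift property
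\begin{equation}\label{eq:shift}
\bO(\dots,a_h-r,\dots)=(w_h-a_h\psi_h)\,\bO(\dots,a_h,\dots).
\end{equation}

\subsection{A triangular change of variables}
For positive integers $d$ and $b$ put
\[
T_{d,b}(w)\coloneqq\frac bd\cdot\frac1{j!}\Big(\frac d{rw}\Big)^j\quad\text{if } b=d-jr \text{ with } j\in\ZZ_{\geq0},
\]
and $T_{d,b}\coloneqq0$ otherwise. Given classes $F(v)$ for all stable vertex types, define $TF$ by making the substitution
\[
F(\dots,d,\dots)\longmapsto\sum_{b>0}T_{d,b}(w_h)\,F(\dots,b,\dots)
\]
at every leg $h$ of positive weight $d$. Since $T_{d,d}=1$, the operator $T$ is unitriangular. The entries of $T$ and $T^{-1}$ are polynomials in the classes $w_h^{-1}$.

\begin{lemma}\label{lem:T}
Let $v^\flat$ be obtained from $v$ by replacing each positive weight $a_h$ with $a_h-rq_h$, where $q_h\coloneqq\lceil a_h/r\rceil$. Then
\[
(T\bO)(v)=\bO(v^\flat)\prod_{a_h>0}\frac1{(q_h-1)!}\Big(\frac{a_h}{rw_h}\Big)^{q_h-1}\frac1{w_h-a_h\psi_h}.
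\]
\end{lemma}

\begin{proof}
Treat one leg at a time, and write $d$, $q$, $w$, $\psi$ for its data. For $b\equiv d \pmod r$ let $f_b$ be the product of $(w-b'\psi)^{-1}$ over all $0<b'\leq b$ with $b'\equiv b$. By~\eqref{eq:shift}, raising the weight from $d-rq$ to $b$ multiplies $\bO$ by $f_b$.

Put $z=d/(rw)$ and $b=d-jr$. Since $\frac bd(w-d\psi)=(w-b\psi)-j/z$, we have
\[
(w-d\psi)\,T_{d,b}\,f_b=\frac{z^j}{j!}f_{d-(j+1)r}-\frac{jz^{j-1}}{j!}f_{d-jr}.
\]
The sum over $0\leq j\leq q-1$ telescopes to $z^{q-1}/(q-1)!$, because $f_{d-qr}=1$.
\end{proof}

\subsection{The gluing product}\label{sec:star}
A \emph{type} $\tau$ is a finite, possibly empty, family of stable vertex types. It is balanced if all its members are. Put $\oM_\tau\coloneqq\prod_{v\in\tau}\oM_v$ and $\delta(\tau)\coloneqq\sum_{v\in\tau}\delta(v)$. The \emph{size} of $\tau$ is the sum of $2g-2+|H|+3\deg\beta$ over its members. It is positive unless $\tau$ is empty.

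A \emph{system} $F$ assigns to each type a class $F(\tau)\in\CH_*(\oM_\tau)[u,u^{-1}]$, compatibly with isomorphisms of types and with $F(\emptyset)\in\QQ$. We call $F$
\begin{itemize}
\item \emph{multiplicative} if $F(\tau)$ is the exterior product of the $F(v)$ for $v\in\tau$;
\item \emph{positive} if every $F(\tau)$ is a polynomial in $u$;
\item \emph{negative} if $F(\tau)$ contains only negative powers of $u$ for all $\tau\neq\emptyset$.
\end{itemize}
Classes given on vertex types, such as $\bO$, are always extended multiplicatively. We write $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ for the parts with nonnegative and with negative powers of $u$.

A weighted graph of type $\tau$ is a choice of a connected weighted graph for each member of $\tau$, with the genus, curve class and legs of that member. Its vertices are now stable vertex types. A \emph{two-level graph} is a weighted graph $\Gamma$ whose vertices are divided into a lower part $\Gamma_-$ and an upper part $\Gamma_+$, either possibly empty, so that every edge has its positive half in $\Gamma_-$ and its negative half in $\Gamma_+$. Both parts are types, and their sizes and degrees $\delta$ add up to those of $\tau$. Define
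\begin{equation}\label{eq:star}
(F\star G)(\tau)\coloneqq\sum_\Gamma\frac{\prod_{e}a(e)}{|\Aut\Gamma|}\,(b_\Gamma)_*\Delta^!\big(F(\Gamma_-)\times G(\Gamma_+)\big),
\end{equation}
where $\Gamma$ runs over the two-level graphs of type $\tau$ and $\Delta$ is the product of the diagonals of $X$ at the edges.

Say that a system is bounded above (below) if $\delta$ is bounded above (below) on its support. The sum~\eqref{eq:star} is finite if $F$ is bounded above or $G$ is bounded below, since either condition bounds $\sum_ea(e)$. Both $(F\star G)\star H$ and $F\star(G\star H)$ expand to the same sum over three-level graphs. That sum is finite if $H$ is bounded below and, in addition, $F$ is bounded above or $G$ is bounded below. We use associativity only in these cases.

The unit $1$ is supported on the empty type. The product $\star$ preserves each of the three properties listed above. The systems supported on balanced types and equal to $1$ on $\emptyset$ form a group, with inverses given by geometric series. The positive ones form a subgroup.

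\begin{lemma}\label{lem:levels}
Let $F=P\star N$, where $P$ is positive, $N$ is negative and vanishes on types with $\delta<0$, and $P(\emptyset)=N(\emptyset)=1$. Fix $d\in\ZZ$. For a system $G$, put $(\mathsf tG)(\tau)\coloneqq[G(\tau)]_+$ if $\delta(\tau)\leq d$, and $(\mathsf tG)(\tau)\coloneqq0$ otherwise. Define
\[
B_0\coloneqq F-1,\qquad B_{k+1}\coloneqq(\mathsf tB_k)\star(F-1),\qquad B\coloneqq\sum_{k\geq0}(-1)^kB_k .
\]
Then $[B(\tau)]_-=N(\tau)$ for every nonempty type $\tau$ with $\delta(\tau)\leq d$.
\end{lemma}

\begin{proof}
The class $B_k(\tau)$ vanishes once $k$ is at least the size of $\tau$, so $B$ is well defined. The system $U\coloneqq1-\mathsf tB$ is positive and bounded above, and $B=U\star(F-1)$. Hence the positive system $Q\coloneqq U\star P$ satisfies
\[
Q\star N=U\star F=1+B-\mathsf tB .
\]
On a nonempty type $\tau$ with $\delta(\tau)\leq d$, the right-hand side is $[B(\tau)]_-$.

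We prove by induction on the size that, for such $\tau$, both $Q(\tau)=0$ and $N(\tau)=[B(\tau)]_-$. Consider a graph in $(Q\star N)(\tau)$ with both parts nonempty. If $N(\Gamma_+)\neq0$, then $\delta(\Gamma_-)\leq\delta(\tau)\leq d$, so $Q(\Gamma_-)=0$ by induction. Therefore $Q(\tau)+N(\tau)=[B(\tau)]_-$. Separating the nonnegative and the negative powers of $u$ gives both claims.
\end{proof}

\section{Localization and factorization}\label{sec:localization}

\subsection{The localization formula}
Let $\PP(S\oplus\cO)$ be the projective completion of $S$, with zero section $D_0$ and section at infinity $D_\infty$. Let $\CC^*$ scale the fibers, so that the normal bundle of $D_0$ has equivariant first Chern class $w$. Let $Y$ be the $r$-th root stack of $\PP(S\oplus\cO)$ along $D_0$. Its stacky divisor $\mathcal D_0$ is the gerbe of $r$-th roots of $S$.

In this section we also use \emph{unstable} vertex types. By this we mean those with $g=0$, $\beta=0$ and one or two legs, at least one of them of positive weight. We denote them by their weights, and we call $(d,-d)$ a \emph{cylinder}. For unstable $v$ we put $\oM_v\coloneqq X$, viewed as the space of constant maps. Gluing maps that involve such vertices are followed by stabilization.

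For a balanced stable vertex type $v$, let $\oM^\sim_v$ be the space of rubber maps to $\PP(S\oplus\cO)$. The legs of positive and of negative weight prescribe the contact with $D_\infty$ and with $D_0$, respectively. Let $\tilde\psi_\infty$ and $\tilde\psi_0$ be the cotangent classes at the two ends, pulled back from the stack of chains of projective lines. Let $\pr$ denote the projection to $\oM_v$. Define multiplicative systems by
\[
\bR(v)\coloneqq\pr_*\frac{[\oM^\sim_v]^\vir}{-u-\tilde\psi_0},\qquad
\bD(v)\coloneqq\pr_*\frac{[\oM^\sim_v]^\vir}{u-\tilde\psi_\infty},
\]
and by zero on unbalanced vertex types. They are negative and do not depend on $r$.

For a family $\tau$ of balanced stable vertex types and cylinders, define $\bR^\bullet(\tau)$ and $\bD^\bullet(\tau)$ by the same formulas, using maps from disconnected curves to a common rubber. If $\tau$ consists only of cylinders $(d_i,-d_i)$, let both classes be $\prod_i[X]/d_i$.

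Now let $v$ be any vertex type, stable or unstable. Let $\oM_v(Y)$ be the space of connected twisted stable maps to $Y$ relative to $D_\infty$, of genus $g$ and of class $\beta$ in $X$, with the following markings. The legs with $a_h>0$ are the relative markings, with contact orders $a_h$. A leg with $a_h\leq0$ is a marking whose age along $\mathcal D_0$ is the fractional part of $-a_h/r$; it is an ordinary marking if $r\mid a_h$. Consider the equivariant class
\[
I_v\coloneqq\prod_{a_h<0}\ \prod_{k=1}^{\lfloor|a_h|/r\rfloor}\frac{\ev_h^*[D_0]+(|a_h|-kr)\psi_h}{r},
\]
where $\ev_h$ and $\psi_h$ refer to the coarse target and the coarse curve. Put
\[
Z(v)\coloneqq r^{-\delta(v)}\pr_*\big(I_v\cap[\oM_v(Y)]^\vir\big)\in\CH_*(\oM_v)[u].
\]
This is a polynomial in $u$, because $\pr$ is proper and $\CC^*$ acts trivially on $\oM_v$. By the dimension formula, its equivariant dimension is the expected dimension of $\oM_{g,H}(X,\beta)$ minus $\rk(v)$.

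We compute $Z(v)$ by virtual localization~\cite{GP,GV}. The computation is standard: see~\cite{JPT} for $X$ a point and~\cite[Section~3]{JPPZ2} for large $r$. We list all factors, since their exact form matters.

A fixed locus is labeled by a two-level graph $\Phi$ of type $v$, with unstable vertices allowed. The lower vertices are the connected components of the preimage of $\mathcal D_0$. An edge $e$ is a Galois cover of a fiber, of degree $a(e)$. The upper vertices are the components mapping to the rubber, and they are balanced. If the target does not expand, we record each relative marking by an upper cylinder. Positive legs lie on upper vertices. Negative legs lie on lower vertices: this is forced by the age if $r\nmid a_h$, and by the factor $\ev_h^*[D_0]$ of $I_v$ if $r\mid a_h$. The formula reads
\begin{equation}\label{eq:loc}
Z(v)=\sum_\Phi\frac{\prod_ea(e)}{|\Aut\Phi|}\,(b_\Phi)_*\Delta^!\Big(\prod_{v'\in\Phi_-}\Cont(v')\times\bR^\bullet(\Phi_+)\Big).
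\end{equation}
Here $\Cont(v')$ is $r^{-\delta(v')}$ times the product of the following factors.
\begin{itemize}
\item Each edge of degree $d$ at $v'$ gives
\[
\frac1d\cdot\frac{(d/w)^{\lfloor d/r\rfloor}}{\lfloor d/r\rfloor!}.
\]
The first factor accounts for the automorphisms of the cover. The second comes from the sections of the pull-back of $T_{Y/X}(-\log D_\infty)=\cO(\mathcal D_0)$, whose moving weights are $jw/d$ for $1\leq j\leq\lfloor d/r\rfloor$.
\item If $v'$ is stable, it parametrizes twisted maps to $\mathcal D_0$, that is, maps to $X$ with an $r$-th root of $f^*S$. This gives $r^{\delta(v^\circ)}\bO(v^\circ)$, where $v^\circ$ is $v'$ with all weights reduced modulo $r$ into $(-r,0]$.
\item If $v'$ is stable, the node at an edge of degree $d$ gives $r/(w/d-\psi)$. Indeed, if its isotropy has order $r'$, then gluing over the rigidified inertia stack gives $r/r'$, and smoothing the node gives $r'/(w/d-\psi)$. If $r\mid d$, the normalization sequence gives a further factor $w/r$.
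\item If $v'=(d)$, the infinitesimal automorphism that moves the unmarked point gives $w/d$.
\item The negative legs at $v'$ give their factors in $I_v$, with $[D_0]$ restricted to $w$. If $v'=(d,-b)$, then $\psi=-w/d$.
\end{itemize}
We will not need the factor of an unstable vertex with two edges.

At a stable vertex, the factors of an edge and of its node multiply to
\[
\frac{(d/w)^{q-1}}{(q-1)!}\cdot\frac r{w-d\psi},\qquad q=\lceil d/r\rceil,
\]
whether or not $r\mid d$. By~\eqref{eq:shift}, the factors of $I_v$ restore the original negative weights, turning $r^{\delta(v^\circ)}\bO(v^\circ)$ into $r^{\delta(v'^\flat)}\bO(v'^\flat)$. Since $\delta(v')-\delta(v'^\flat)=\sum_hq_h$, Lemma~\ref{lem:T} gives
\begin{equation}\label{eq:cont-stable}
\Cont(v')=(T\bO)(v')\qquad\text{for stable }v'.
\end{equation}

For $v'=(d,-b)$ with $b=d-jr>0$, the factors of $I_v$ are $(j+k)w/d$ for $1\leq k\leq\lfloor b/r\rfloor$. If $j<0$, one of them vanishes. If $j\geq0$, their product is $(w/d)^{\lfloor b/r\rfloor}\lfloor d/r\rfloor!/j!$. This and the case $v'=(r)$ give
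\begin{equation}\label{eq:cont-unstable}
\Cont(d,-b)=\frac1b\,T_{d,b}(w)\cap[X],\qquad\Cont(r)=\frac{[X]}{r^2}.
\end{equation}
In particular, a lower cylinder contributes $[X]/d$.

\subsection{Rubber classes}
The next lemma is essentially known: see~\cite[Appendix~A]{BFGW} for the product formula and~\cite{FWY} for part~(iii). We include a proof in our conventions.

\begin{lemma}\label{lem:rubber}\leavevmode
\begin{enumerate}[(i)]
\item The class $\bR^\bullet(\tau)$ is the exterior product of $\bR(v)$ over the stable members of $\tau$ and of $[X]/d$ over its cylinders $(d,-d)$. The same holds for $\bD^\bullet$ and $\bD$.
\item We have $\bR\star\bD=1$.
\item For a balanced stable vertex type $v$,
\[
\bD(v)=\sum_{j\geq0}u^{-1-j}\Big[\rho^{j+1}\epsilon_*c_{g+j}\big(-R\pi_*\cL_v^{1/\rho}\big)\Big]_{\rho^0}\cap[\oM_v]^\vir .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We argue by induction on the size of the stable part of $\tau$. Size zero is the definition. Replace $r$ by an integer $\rho$ that is large compared with $\tau$. The edge weights in~\eqref{eq:loc} are bounded independently of $\rho$. So all lower vertices are balanced, and the unstable ones are cylinders.

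Compare the product of the formulas~\eqref{eq:loc} over $v\in\tau$ with the localization formula for maps to $(Y,D_\infty)$ from disconnected curves of type $\tau$. Both are polynomials in $u$. They are sums over the same graphs, and they differ only in that the second uses one common rubber. The terms with a stable lower vertex agree by induction. There is one remaining term, in which all lower vertices are cylinders. It equals the claimed product in the first sum and $\bR^\bullet(\tau)$ in the second. These two classes contain only negative powers of $u$ and differ by a polynomial, so they are equal. For $\bD^\bullet$, exchange the two sections and replace $u$ by $-u$.

(ii) On the stack of chains, $\tilde\psi_0+\tilde\psi_\infty$ is the boundary divisor. By the gluing formula~\cite{Li} in its rubber form~\cite[Section~1.5]{MP}, its intersection with $[\oM_v^\sim]^\vir$ is the sum over all splittings into two rubbers, with coefficients $\prod_ea(e)/|\Aut|$. Use~(i) on both rubbers and erase the cylinders; the factor $1/d$ of a cylinder cancels the weight of its edge. We find that the graphs with both parts nonempty contribute
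\[
\pr_*\frac{(\tilde\psi_0+\tilde\psi_\infty)\cap[\oM_v^\sim]^\vir}{(-u-\tilde\psi_0)(u-\tilde\psi_\infty)}=-\bR(v)-\bD(v)
\]
to $(\bR\star\bD)(v)$. This cancels the other two graphs.

(iii) Write $\bO^\rho$ for $\bO$ with $r$ replaced by $\rho$, and let $\tau$ be a balanced type with $k\geq1$ members. For large $\rho$, the operator $T$ acts trivially on all vertex types that occur. So~\eqref{eq:loc}, \eqref{eq:cont-stable} and~(i) show that $(\bO^\rho\star\bR)(\tau)$ is a polynomial in $u$. It is a sum over a set of graphs that does not depend on $\rho$.

By~\eqref{eq:poly}, the coefficient of $u^j$ in $\bO^\rho(\tau)$ is $\rho^{j+k}$ times a polynomial in $\rho$. Hence the constant terms in $\rho$ form a negative system $C$ supported on balanced types. The system $C\star\bR$ is both positive and negative, so it equals $1$. By~(ii), $C=\bD$.
\end{proof}

\subsection{The basic relation}
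For a stable vertex type $v$ with $\delta=\delta(v)\geq0$ put
\begin{equation}\label{eq:Ahat}
\widehat\bA(v)\coloneqq\frac1{r^\delta\,\delta!}\,(\pi_\delta)_*\bD(v,\underbrace{-r,\dots,-r}_\delta),
\end{equation}
where we add $\delta$ legs of weight $-r$ and $\pi_\delta$ forgets them. Put $\widehat\bA(v)\coloneqq0$ if $\delta(v)<0$. Define
\[
\bA\coloneqq T^{-1}\widehat\bA .
\]
The system $\bA$ is negative. The off-diagonal entries of $T^{-1}$ lower some positive weights by multiples of $r$ and keep them positive. Therefore $\bA(v)=0$ for $\delta(v)<0$, and
\begin{equation}\label{eq:A=Ahat}
\bA(v)=\widehat\bA(v)\qquad\text{if $\delta(v)=0$, or if $a_h\leq r$ for all $h$.}
\end{equation}

\begin{proposition}\label{prop:factor}
For every $r\geq1$ there is a positive multiplicative system $\bU$ such that
\[
\bO=\bU\star\bA .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: inverting the rubber.}
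Suppose that classes $F(v)$ are given on both stable and unstable vertex types, and that $G$ is a multiplicative system supported on balanced types. Then~\eqref{eq:star} defines $F\star G$ on stable and unstable vertex types, if we allow unstable lower vertices. Note that an upper vertex with $\beta=0$ that has an edge must carry a positive leg. So contracting a connected two-level graph always gives a stable type or an unstable type in our sense. Thus the argument with three-level graphs still gives $(F\star G)\star G'=F\star(G\star G')$.

Let $\widehat\bO(v)\coloneqq\Cont(v)$, except that $\widehat\bO$ is zero on cylinders. Define $\bU\coloneqq\widehat\bO\star\bR$. In~\eqref{eq:loc}, apply Lemma~\ref{lem:rubber}(i) and erase all cylinders, upper and lower, moving each of their legs to the adjacent vertex. This shows that $\bU(v)=Z(v)$ whenever $v$ is not a cylinder. In particular, $\bU$ is positive on stable types. By Lemma~\ref{lem:rubber}(ii),
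\begin{equation}\label{eq:hat}
\widehat\bO=\bU\star\bD .
\end{equation}

\emph{Step 2: the unstable values of $\bU$.}
We claim that $\bU(r)=[X]/r^2$, and that $\bU$ vanishes on all other unstable types.

For unstable $v$, the class $Z(v)\in\CH^*(X)[u]$ is homogeneous of degree $2-|H|-\delta(v)$. It vanishes if this number is negative. This leaves the types $(r)$ and $(d,-b)$ with $b\geq d$.

For these types, consider a graph in $\widehat\bO\star\bR$ with nonempty upper part. It is a tree, and it has exactly one upper vertex, since there is only one positive leg. This vertex is stable and balanced, so each of its negative weights is smaller in absolute value than the weight of the positive leg. For $v=(r)$ this is impossible, because the lower vertices are univalent and their weights are multiples of $r$. For $v=(d,-b)$, the leg $-b$ must lie on a lower vertex $(d',-b)$ with $d'<d\leq b$, where $\widehat\bO$ vanishes by~\eqref{eq:cont-unstable}. In both cases $\bU(v)=\widehat\bO(v)$, and the claim follows from~\eqref{eq:cont-unstable} and the convention on cylinders.

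\emph{Step 3: absorbing the unstable vertices.}
Evaluate~\eqref{eq:hat} on a type $v$ that is either stable or of the form $(d,-b)$ with $0<b<d$. By Step~2, all unstable lower vertices have type $(r)$. Gluing such a vertex to an upper vertex forgets a marking of weight $-r$, with coefficient $r\cdot r^{-2}$. Contract all these vertices into the adjacent upper vertices. An upper vertex that absorbs $k$ of them acquires $\delta=k$ and the symmetry factor $1/k!$. So it now carries the class~\eqref{eq:Ahat}, where we use the same formula if its new type is unstable.

Let $v=(d,-b)$. The graph is a tree, and every upper vertex carries a leg, so a stable lower vertex would force at least three legs. Only one vertex is left after the contraction, and we obtain
\begin{equation}\label{eq:two-point}
\widehat\bA(d,-b)=\widehat\bO(d,-b)=\frac1b\,T_{d,b}(w)\cap[X].
\end{equation}

Now let $v$ be stable. An unstable upper vertex of the contracted graph has a positive leg and an edge. So it has type $(d,-b)$ with $0<b<d$, and its edge, of weight $b$, leads to a stable lower vertex. By~\eqref{eq:two-point}, contracting this edge moves the leg to the lower vertex and produces the factor $T_{d,b}(w_h)$. A positive leg that already lies on a lower vertex accounts for the term $T_{d,d}=1$.

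Thus $\widehat\bO(v)$ is a sum over two-level graphs with only stable vertices. The lower vertices carry $\bU$, with $T$ applied at those positive half-edges that are legs of the graph. The upper vertices carry $\widehat\bA=T\bA$, and all their positive half-edges are legs. In other words,
\[
\widehat\bO(v)=\big(T(\bU\star\bA)\big)(v),
\]
where $\bU$ is now restricted to stable types. By~\eqref{eq:cont-stable}, the left-hand side is $(T\bO)(v)$. Canceling $T$ proves the identity on vertex types, and both sides are multiplicative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $v$ be a stable vertex type. Apply Lemma~\ref{lem:levels} with $d=\delta(v)$ to the factorization of Proposition~\ref{prop:factor}. The class $B_k(v)$ is a sum over weighted graphs with $k+1$ nonempty levels. The term of degree $p(v')$ at a vertex $v'$ comes with $u^{\rk(v')-p(v')}$, so the truncations $\mathsf t$ impose exactly the conditions~\eqref{eq:admissible}. A term of total degree $j$ comes with $u^{\rk(v)-j}$. We obtain
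\begin{equation}\label{eq:main-X}
\sum_{j>\rk(v)}\big({}^{lvl}\Omega(v)\big)_j=\bA(v)\big|_{u=1},
\end{equation}
where ${}^{lvl}\Omega(v)\coloneqq B(v)|_{u=1}$ is the analog of~\eqref{eq:lvl} for maps to $X$, and degrees are counted from the virtual class.

To transfer this identity to $\oM_{g,n}$, write $\cL=\cN_1\otimes\cN_2^{-1}$, where $\cN_2$ is a power of $\omega_{\log}$. Take the power so large that both $\cN_i$ are globally generated and have no $H^1$ on every fiber. Choose $N>3g-3+n$. In the total space of the vector bundle $(\pi_*\cN_1\oplus\pi_*\cN_2)^{\oplus(N+1)}$, let $W$ be the open subset where neither of the two $(N+1)$-tuples of sections has a common zero. Its complement has codimension at least $N$, so the pull-back $\CH^*(\oM_{g,n})\to\CH^*(W)$ is injective.

Take $X=\PP^N\times\PP^N$ and $S=\cO(1,-1)$. The universal curve over $W$ has a map $f$ to $X$ with $f^*S\cong\cL$. Let $\beta$ be its class, and put $v\coloneqq(g,\beta,(0,\dots,0))$, with $n$ legs. Then $\delta(v)=\delta$. By the Euler sequence, the classifying map sends $W$ to the open subset $\mathcal U\subset\oM_v$ where the source curve is stable and $H^1(f^*T_X)=0$.

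The stack $\mathcal U$ is smooth over $\oM_{g,n}$. Over $\mathcal U$, the forgetful map $\pi_\delta$ is a base change of the forgetful map of moduli spaces of curves. So is each gluing map, once we take the union over all distributions of $\beta$. All virtual classes in~\eqref{eq:main-X} restrict to fundamental classes. Since $W$ is also smooth over $\oM_{g,n}$, the pull-back from $\mathcal U$ to $W$ commutes with these push-forwards. It also commutes with the classes $\epsilon_*c_k$.

Over $W$, the line bundle at a vertex $v'$ of a graph becomes $\omega_{\log}^{\otimes s}(\sum_{h\in H(v')}a(h)p_h)$, with weight $a_i$ on the $i$-th leg. Therefore ${}^{lvl}\Omega(v)$ and ${}^{lvl}\Omega^{r,s}_g(\vec a)$ have the same pull-back to $W$. By~\eqref{eq:A=Ahat} we have $\bA(v)=\widehat\bA(v)$. By Lemma~\ref{lem:rubber}(iii) and~\eqref{eq:CH}, the classes $\widehat\bA(v)|_{u=1}$ and $A^{r,s}_g(\vec a)$ also have the same pull-back to $W$. Injectivity now gives
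\[
\sum_{j\geq g-\delta}\big({}^{lvl}\Omega^{r,s}_g(\vec a)\big)_j=A^{r,s}_g(\vec a),
\]
which is the first assertion.

For $s=0$ we can also apply~\eqref{eq:main-X} with $X$ a point and $v=(g,0,\vec a)$. Comparing the two results gives $A^{r,0}_g(\vec a)=\bA(v)|_{u=1}$, and~\eqref{eq:A-rubber} follows from~\eqref{eq:A=Ahat}. \qed

\subsection{Proofs of Theorems~\ref{thm:nolvl} and~\ref{thm:trees}}
From now on $X$ is a point. Let $\bO_0$ and $\bU_0$ be the systems that agree with $\bO$ and $\bU$ on balanced types and vanish on all others.

\begin{proof}[Proof of Theorem~\ref{thm:nolvl}]
Call a vertex type \emph{small} if $\delta(v)\leq0$ and its positive weights add up to at most $r$. Call a type small if all its members are.

Consider a two-level graph of a small vertex type $v$ whose upper part is balanced. The upper part is small. The positive weights on the whole lower part add up to at most $r$. A lower vertex with $\delta>0$ would carry all of them. By connectedness it would be the only lower vertex, contradicting $\delta(v)\leq0$. So the lower part is small as well, and it is balanced if $v$ is.

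In $(\bU\star\bA)(v)$, every upper vertex has $\delta\geq0$. It also has $\delta\leq0$, since it either is the whole graph or has an edge and hence $r\delta<r$. So Proposition~\ref{prop:factor} and~\eqref{eq:A=Ahat} give $\bO=\bU\star\bD$ and $\bO_0=\bU_0\star\bD$ on small types. It follows that, on small types,
\begin{equation}\label{eq:quotient}
\bO\star\bO_0^{-1}=\bU\star\bU_0^{-1}.
\end{equation}
The right-hand side is positive.

The system $\bO_0^{-1}$ is the sum over all weighted graphs with balanced vertices that admit a level function, decorated by $\bO$, with coefficients $(-1)^{|V(\Gamma)|}\prod_ea(e)/|\Aut\Gamma|$. Indeed, if we multiply this sum on the left by $\bO_0$, then each nonempty graph appears once for each subset of its roots, and the signs cancel.

In the same way, a graph appears in $\bO\star\bO_0^{-1}$ once for each set $J$ of roots that contains all unbalanced vertices, with the sign $(-1)^{|V(\Gamma)\setminus J|}$. These terms cancel if some root is balanced. The lower vertices are small, so unbalanced roots have $\delta<0$. For $v=(g,0,\vec a)$, the left-hand side of~\eqref{eq:quotient} is therefore $\sum_ju^{g-1-\delta-j}\big(\Omega^r_g(\vec a)\big)_j$. Its polynomiality in $u$ is the assertion.
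\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
We repeat Section~\ref{sec:star} with three changes. We use only vertex types of the form~\eqref{eq:BLRS-data}, each with its own $r=a(v)$ and with $\delta(v)=1-m$. We restrict all classes to the tree-like loci. In~\eqref{eq:star} we keep only the graphs whose components are stable rooted trees. The new product $\star'$ is associative, because stable rooted trees are closed under contraction of edges and under substitution into vertices. Lemma~\ref{lem:levels} holds for $\star'$ with the same proof.

Define $\bO$, $\bU$ and $\bA$ on such a vertex type $v$ by taking $r=a(v)$. We claim that $\bO=\bU\star'\bA$. Apply Proposition~\ref{prop:factor} to $v$ with $r=a\coloneqq a(v)$, and consider a contributing graph with both parts nonempty. Each upper vertex has an edge, so it satisfies $0\leq r\delta<a$. Hence it is balanced and has no frozen leg. It carries the class $\bD$, which does not depend on $r$.

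The positive weights on the lower part add up to $a$, and at each lower vertex they add up to a positive multiple of $a$. So there is a single lower vertex $v'$. It carries the frozen legs and has $a(v')=a$. Two-level graphs have no loops at a single vertex, so only trees survive on the tree-like locus. This proves the claim.

Lemma~\ref{lem:levels} with $d=1-m$ now gives the first assertion of the theorem. For $m\geq2$, the claim also gives~\eqref{eq:quotient} for $\star'$. Expanding its left-hand side as before yields $\sum_ju^{g-2+m-j}\big(\widetilde\Omega^m_{g,n}\big)_j$, which proves the second assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
(i) The $A$-class has no component of degree $g-1-\delta$, so it is enough to study~\eqref{eq:lvl}.

Let $\delta=1-m\leq0$, and take $\vec a=(1,-1,\dots,-1)$ with $m$ negative entries. By Remark~\ref{rem:graphs}, the graphs are chains with all edge weights equal to $1$. Each vertex carries $\Lambda_{g(v)}/(1-\psi)$, with $\psi$ at its positive half-edge. For $g=0$ the sum is $1/(1-\psi_1)$ on $\oM_{0,m+1}$, which has degree exactly $m-2$.

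For $g\geq1$, we integrate the part of degree $g-2+m$ against $\lambda_g\lambda_{g-1}\psi_{m+1}$. By~\cite{Pan},
\[
\alpha_g\coloneqq\int_{\oM_{g,1}}\frac{\lambda_g\lambda_{g-1}\Lambda_g}{1-\psi_1}=\frac{|B_{2g}|}{2g\,(2g)!}\neq0,
\]
where $B_{2g}$ is the Bernoulli number. By the string and dilaton equations, the graph with one vertex contributes $(2g-2+m)\alpha_g$. The class $\lambda_g\lambda_{g-1}$ kills chains with two vertices of positive genus. The only other chain exists for $m\geq2$ and consists of a root of genus $0$ and a vertex of genus $g$. It contributes $-(m-2)\alpha_g$. The total is $(2g-1)\alpha_g$ for $m=1$ and $2g\,\alpha_g$ for $m\geq2$, so it is nonzero. Since the test class is divisible by $\lambda_g$, this also proves the statement about ${}^{lvl}\Omega^m_{g,1}$.

Let $1\leq\delta\leq g-1$, and take $\vec a=(k+\delta,-k)$ with $k\geq1$. We integrate the part of degree $j=g-1-\delta$ against $\lambda_g\lambda_{g-1}\psi_1^{\delta+1}$, a class that vanishes on the boundary of $\oM_{g,2}$. By~\eqref{eq:r1}, the result is a polynomial in $k$ whose coefficient of $k^{2j}$ is
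\[
\frac1{2^jj!}\int_{\oM_{g,2}}\lambda_g\lambda_{g-1}\psi_1^{\delta+1}(\psi_1+\psi_2)^j .
\]
Every monomial here has a positive integral, by Faber's intersection number formula (see~\cite{BS11}) and the string equation. So the result is nonzero for large $k$.

(ii) Apply Theorem~\ref{thm:main} with $g=2$, $r=2$, $s=0$ and $\vec a=(2,-2)$. By Remark~\ref{rem:graphs}, the trees in~\eqref{eq:lvl} are chains with $a(v)=2$ at every vertex, so they add up to ${}^{lvl}\widetilde\Omega^1_{2,1}$.

In degree $2$ there is exactly one other admissible graph $\Gamma$. It has a lower vertex of genus $1$ with the frozen leg, an upper vertex of genus $0$ with the other leg, and two edges of weight $1$. Since $(\Omega(v))_0=r^{g(v)}$, it contributes $-\frac12\cdot2\,(b_\Gamma)_*1$. Hence
\[
\big({}^{lvl}\widetilde\Omega^1_{2,1}-\widetilde A^1_{2,1}\big)_2=(b_\Gamma)_*1,
\]
which is the class of a nonzero effective cycle and so does not vanish. \qed

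\end{document}
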